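# Nonlinear stability of Alfvén waves at every magnetic Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional incompressible MHD near a uniform magnetic field, with independent viscosity $\nu\in[0,1]$ and resistivity $\eta\in[0,1]$. We prove global existence and decay for localized data of size $\epsilon_0\min\{1,\sqrt{\nu/\eta}\}$, with $\epsilon_0$ independent of $\nu$ and $\eta$. In particular, stability is uniform on the whole region $0\le\eta\le\nu\le1$. The factor $\sqrt{\nu/\eta}$ is optimal for the decay estimate. For inviscid resistive MHD, that estimate fails for arbitrarily small smooth localized data.

## 1. Introduction

Let $u$ be the velocity and $B=e_1+b$ the magnetic field on $\mathbb R^3$. The MHD equations are
$$
\begin{aligned}
&\partial_tu-\partial_1b-\nu\Delta u+u\cdot\nabla u-b\cdot\nabla b+\nabla\pi=0,\\
&\partial_tb-\partial_1u-\eta\Delta b+u\cdot\nabla b-b\cdot\nabla u=0,\qquad \operatorname{div}u=\operatorname{div}b=0 .
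\end{aligned}
$$
Put $z^\pm=u\pm b$, $a=(\nu+\eta)/2$ and $c=(\nu-\eta)/2$. With $P$ the Leray projection,
$$
(\partial_t\mp\partial_1-a\Delta)z^\pm+P(z^\mp\cdot\nabla z^\pm)=c\Delta z^\mp .\tag{1.1}
$$
In plasmas both coefficients are small, but the magnetic Prandtl number $\nu/\eta$ is usually far from 1. We ask how the admissible size of a perturbation depends on them.

### Previous results

* For $\nu=\eta=0$, Bardos, Sulem and Sulem [3] proved global existence for small localized data. Cai and Lei [4] and He, Xu and Yu [7] proved it uniformly in $\nu=\eta\ge0$.
* Wei and Zhang [11] obtained a uniform result when $|\nu-\eta|/(\nu+\eta)$ is sufficiently small.
* For a fixed ratio $\nu/\eta\in(0,\infty)$, Jiang, Ren and Zhou [8] treat unweighted $H^3$ data. In our normalization the admissible size is a ratio-dependent multiple of $a^{2/3}$, which vanishes with the dissipation. They single out $\nu=0<\eta$ as open.
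* For $\eta=0$ and fixed $\nu>0$, small global solutions were constructed by Xu and Zhang [13], Abidi and Zhang [1], and Deng and Zhang [6]. These results are not uniform as $\nu\to0$.

### New results

Let $\|f\|_{X^N}=\max_{|\alpha|\le N}\|\langle x\rangle^4\partial^\alpha f\|_{L^\infty}$. Set $M=1$ if $\nu\ge\eta$, and $M=\sqrt{\eta/\nu}$ if $0<\nu<\eta$.

**Theorem 1.** For each integer $s\ge12$ there are $\epsilon_0,C>0$, depending only on $s$, with the following property. Let $\nu,\eta\in[0,1]$, excluding $\nu=0<\eta$. If $z_0^\pm$ are divergence free and
$$\epsilon:=\|z_0\|_{X^{s+2}}\le\epsilon_0/M,$$
then (1.1) has a unique solution in $C([0,\infty);H^{s+2})$. It satisfies
$$\|z(t)\|_{H^s}\le C\epsilon(1+at)^{-1/4},\tag{1.2}$$
$$|z^\pm|+|\nabla z^\pm|\le C\epsilon\Big[(1+at+|x\pm te_1|^2)^{-7/4}+a(1+at)^{-1/2}\Big].\tag{1.3}$$

By scaling, the condition for a background field $\bar Be_1$ with $\bar B\ge\max(\nu,\eta)$ is $M\|z_0\|_{X^{s+2}}\le\epsilon_0\bar B$. So arbitrarily large data are global in a strong enough field, also in the non-resistive case.

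**Theorem 2.** Let $\eta=1$. For every $N\ge3$ and $A_0>0$ there are a smooth divergence-free field $U_0$ with $\|U_0\|_{X^N}\le1$ and constants $\kappa,\epsilon_1,\tau_1>0$ with the following property. Suppose $\nu\ge0$, $\epsilon>0$ and
$$\kappa\sqrt\nu\le\epsilon\le\epsilon_1 .$$
Then the solution with data $(u_0,b_0)=(\epsilon U_0,0)$ either loses smoothness by the time $t_1=\tau_1\epsilon^{-2}$, or satisfies
$$\|u(t_1)\|_{L^2}\ge A_0\,\epsilon\,t_1^{-1/4}.$$

Thus $1/M$ cannot be replaced in Theorem 1 by a function of $\nu/\eta$ of larger order, however many derivatives of the data are small. Theorem 2 concerns the estimate (1.2). It does not assert blow-up, and global regularity for $\nu=0<\eta$ remains open. We also assume more smoothness and decay of the data than [4].

### Method

When $c\ne0$, each Alfvén wave sheds a wake of length $L=\sqrt{1+at}/a$ and amplitude $\epsilon/L$. If $\nu\ll\eta$, the wake is an almost two-dimensional flow. Its accumulated strain at time $1/\nu$ is $\epsilon\sqrt{\eta/\nu}$, which explains the threshold.

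If $\nu\gg\eta$, the wake is magnetic. Its self-interaction is critical, and direct estimates diverge logarithmically. We remove the divergence using field-line labels truncated at a length that depends on the final time (Section 6).

The splitting of the solution is that of [11], and the local energy comparison in Section 3 is in the spirit of [12]. The flux estimates use Alinhac's ghost weights [2], as in [4]. Diffusing Lagrangian labels are due to Constantin [5].

## 2. Preliminaries

The system is locally well posed in $H^{s+2}$, and solutions continue while $\nabla z\in L^1_tL^\infty_x$. We assume $a>0$. The case $a=0$ follows by the usual limit $\nu=\eta\to0$. Through Section 7, implicit constants depend only on $s$.

Write $x=(x_1,x')$ and $L^pL^q=L^p_{x_1}L^q_{x'}$. Norms in time carry a subscript $t$ or an explicit interval. For a pair $f=(f^+,f^-)$ put $f_u=(f^++f^-)/2$ and $f_b=(f^+-f^-)/2$. Set
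$$\rho(t)=1+at,\qquad L(t)=\sqrt{\rho(t)}/a,\qquad \Lambda_t(y)=(\rho(t)+|y|^2)^{1/2},$$
$$W_\pm(t,x)=\Lambda_t(x\pm te_1)^{-7/2},\qquad O(x)=\langle x\rangle^{-4}.$$
Since $\Lambda_t(y)\le\Lambda_{t-\sigma}(y-\tilde y)+\Lambda_\sigma(\tilde y)$,
$$\Lambda_{t-\sigma}^{-4}*\Lambda_\sigma^{-7/2}\lesssim\rho(\sigma)^{-1/4}\Lambda_t^{-4}+\rho(t-\sigma)^{-1/2}\Lambda_t^{-7/2}.\tag{2.1}$$

### Local norms

Let $|f|_k(x)$ be the $H^k$ norm of $f$ on the unit ball centred at $x$, and let $\|f\|_{p,k}=\big\||f|_k\big\|_{L^pL^2}$. Then $\|f\|_{2,k}\simeq\|f\|_{H^k}$, and $|fg|_k\lesssim|f|_n|g|_k$ for $n\ge\max(k,2)$. A covering argument gives $|f|_k\lesssim\mathbf 1_{\{|x|\le2\}}*|f|_k$. Hence a mixed Lebesgue norm of $|f|_k$ controls those with larger exponents.

Let $\mathcal R$ be a smooth homogeneous Fourier multiplier of degree zero. Using $L^2$ boundedness near $x$ and kernel bounds away from $x$ gives
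$$|\mathcal RF|_k\lesssim\langle\cdot\rangle^{-3}*|F|_k,\qquad|\mathcal R\operatorname{div}F|_k\lesssim O*(|\operatorname{div}F|_k+|F|_0).\tag{2.2}$$
For divergence-free $Z$ and $f$ we have $\operatorname{div}(Z\cdot\nabla f)=\partial_iZ_j\partial_jf_i$. So for $1\le k\le s+1$ and $|\alpha|\le k$,
$$
\begin{aligned}
|P(Z\cdot\nabla f)|_{k-1}&\lesssim O*(|Z|_s|f|_k),\\
|\partial^\alpha P(Z\cdot\nabla f)-Z\cdot\nabla\partial^\alpha f|_0&\lesssim O*(|Z|_{s+1}|f|_k).
\end{aligned}\tag{2.3}
$$
The kernel of $e^{a\tau\Delta}P\operatorname{div}$ is bounded by $C(\sqrt{a\tau}+|x|)^{-4}$ (Oseen's estimate). Therefore
$$|e^{a\tau\Delta}P\operatorname{div}F|_k\lesssim\min\Big\{\Lambda_\tau^{-4}*|F|_{k+1},\ (1+(a\tau)^{-1/2})\Lambda_\tau^{-4}*|F|_k\Big\}.\tag{2.4}$$
We also use Moser's product inequality. For $|\alpha|\le s$ it gives
$$\|[\partial^\alpha,v\cdot\nabla]f\|_{L^2}+\|\partial^\alpha(f\nabla v)\|_{L^2}\lesssim\|\nabla v\|_{L^\infty}\|f\|_{H^s}+\|\nabla v\|_{H^s}\|f\|_{L^\infty}.\tag{2.5}$$

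### Time blocks and fluxes

Fix $T$ in the interval of existence. For $j\ge0$ put
$$I_j=\{t\in[0,T]:2^j\le\rho(t)\le2^{j+1}\},\qquad\ell_j=2^{j/2},\qquad L_j=\ell_j/a,\qquad T_j=\ell_jL_j .$$
Then $|I_j|\le T_j$, and $L(t)\simeq L_j$ on $I_j$. For an interval $I\subset I_j$ define
$$\|f\|_{\mathcal F_\pm}^2=\sup_{y\in\mathbb R}\ \ell_j^{-1}\int_I\int_{|x_1\pm t-y|\le\ell_j}|f|_s^2\,dx\,dt .$$
We have
$$\int_I\int|f|_s\Big(W_\pm|g|_s+\langle\cdot\rangle^{-3}*(W_\pm|g|_s)\Big)dx\,dt\lesssim\ell_j^{-3/2}\|f\|_{\mathcal F_\pm}\|g\|_{\mathcal F_\pm}.\tag{2.6}$$
To see this, apply Young's inequality in $x'$, using
$$\|\langle x\rangle^{-3}\|_{L^2_{x'}}\lesssim\langle x_1\rangle^{-2},\qquad\|W_\pm\|_{L^2_{x'}}\lesssim(\ell_j+|x_1\pm t|)^{-5/2}.$$
Then apply Cauchy–Schwarz on strips of width $\ell_j$, and use the translation invariance of $\mathcal F_\pm$.

For a pair $f$ set
$$[f]_I=\sup_I\|f\|_{H^s}+\sqrt\nu\|\nabla f_u\|_{L^2(I;H^s)}+\sqrt\eta\|\nabla f_b\|_{L^2(I;H^s)}+\sum_\pm\|f^\pm\|_{\mathcal F_\mp}.$$
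For a single field set
$$[f]_I=\sup_I\|f\|_{H^s}+\sqrt\eta\|\nabla f\|_{L^2(I;H^s)}+\sum_\pm\|f\|_{\mathcal F_\pm}.$$
We abbreviate $[f]_j=[f]_{I_j}$.

### The bootstrap

Write (1.1) as $\partial_tz=\mathcal Lz+Q(z,z)$, where $\mathcal L=\mathcal L_0+\mathcal C$ and
$$(\mathcal L_0f)^\pm=(\pm\partial_1+a\Delta)f^\pm,\qquad(\mathcal Cf)^\pm=c\Delta f^\mp,\qquad Q(f,g)^\pm=-P(f^\mp\cdot\nabla g^\pm).$$
Split $z=w+r$ into waves and wake:
$$\partial_tw=\mathcal L_0w+Q(z,w),\quad w(0)=z_0;\qquad\partial_tr=\mathcal Lr+\mathcal Cw+Q(z,r),\quad r(0)=0.$$
Put $v=r_u$, $h=r_b$ and $\|v\|_*=\|v\|_{W^{1,\infty}}+\|v\|_{L^\infty L^4}$.

Let $C_1$ be a large constant, $\delta=C_1\epsilon$ and $\epsilon_0=C_1^{-2}$. Then $M\delta\le C_1^{-1}$ and $M\delta^2\le\epsilon$. Assume on $[0,T]$ that

* **(H1)** $|w^\pm|_{s+1}\le\delta W_\pm$;
* **(H2)** $[r]_j\le\delta L_j^{-1/2}$;
* **(H3)** $\|r(t)\|_{\infty,6}\le\delta/L(t)$;
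* **(H4)** $\big(\int_{I_j}\|v\|_*^2\,dt\big)^{1/2}\le\delta T_j^{-1/2}$, in the case $\nu\ge\eta$ only.

By (2.4) and Picard iteration in the linear equation for $w$, the function $\langle x\rangle^4|w|_{s+2}$ is bounded on compact time intervals. The norms in (H1)–(H4) therefore vary continuously with $T$, and the hypotheses hold for small $T$.

We will recover all four with $\delta$ replaced by $C\vartheta$, where
$$\vartheta=\sqrt{\epsilon\delta}=\delta/\sqrt{C_1}$$
and $C$ is independent of $C_1$. For large $C_1$, continuity then gives global existence, and (H1)–(H3) give (1.2) and (1.3).

Below, $r\otimes r$ denotes any product of components of $r$. By (H2) and (H3),
$$\|r\otimes r\|_{H^s}\lesssim\delta^2L(t)^{-3/2},\qquad\|r\otimes r\|_{L^1(I_j;H^s)}\lesssim\delta^2aL_j^{1/2},\qquad\|r\|_{L^2(I_j;W^{1,\infty})}\lesssim\delta\sqrt a.\tag{2.7}$$

## 3. The waves

We treat the sign $+$, in the coordinates $y=x+te_1$. The other sign is symmetric. Let $J=[t_0,t_1]\subset[0,T]$ have length at most $1/a$. By (H1) and the flux part of (H2),
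$$\int_J|w^-|_{s+1}dt\lesssim\delta\langle y'\rangle^{-5/2},\qquad\int_J|r^-|_s^2dt+\int_J\int|r^-|_s^2\,dy'dt\lesssim\delta^2a.\tag{3.1}$$

**Lemma 3.** Let $1\le k\le s+1$. Let $f$ be divergence free with $(\partial_t-a\Delta)f+P(z^-\cdot\nabla f)=g_1+g_2$ on $J$. Define functions of $y$ by
$$F=\sup_J|f|_k+\Big(a\int_J|f|_{k+1}^2\Big)^{1/2},\qquad G=|f(t_0)|_k+\int_J|g_1|_k+\Big(a^{-1}\int_J|g_2|_{k-1}^2\Big)^{1/2}.$$
Then $F\lesssim O*(G+\delta F)$.

*Proof.* Perform the $H^k$ energy estimate with weight $e^{-2\langle\cdot-y\rangle}$. The Laplacian acting on the weight produces at most $Ca$ times the energy. Gronwall's lemma removes this term, since $a|J|\le1$. In the terms containing $g_2$, integrate by parts once and use the dissipation.

By (2.3) and the usual transport cancellation, $P(w^-\cdot\nabla f)$ contributes $O*\big(F\int_J|w^-|_{s+1}\big)$. Treat $P(r^-\cdot\nabla f)$ as part of $g_2$. By (2.3) it contributes $O*\big(F(a^{-1}\int_J|r^-|_s^2)^{1/2}\big)$. Here we used $O*O\lesssim O$. Now apply (3.1). ∎

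**Proposition 4.** For every interval $I\subset I_j$,
$$|w^\pm|_{s+1}\lesssim\epsilon W_\pm,\tag{3.2}$$
$$\int_I\int|w^\pm|_{s+2}|f|_s\lesssim\epsilon(a\ell_j)^{-1/2}\|f\|_{\mathcal F_\pm},\tag{3.3}$$
$$\|r\|_{\infty,s-1}\lesssim\delta a.\tag{3.4}$$

*Proof.* An integrable divergence-free field has mean zero. Hence $|e^{at\Delta}z_0^+|\lesssim\epsilon\Lambda_t^{-7/2}$. Indeed, this is clear for $at\le1$. For $at\ge1$, split the convolution at $|\tilde y|=\Lambda_t(y)/2$ and subtract the value of the heat kernel at $y$ in the inner part. This gives the bound $C\epsilon\Lambda_t^{-4}\log(1+\Lambda_t)$.

By (2.4), the Duhamel term in $|w^+(t)|_0$ is bounded by
$$C\delta^2\int_0^t\Lambda_{t-\sigma}^{-4}*\Big[\Lambda_\sigma^{-7/2}\big(a\rho(\sigma)^{-1/2}+\langle\cdot-2\sigma e_1\rangle^{-7/2}\big)\Big]d\sigma .$$
The first part is $\lesssim\delta^2\Lambda_t^{-7/2}$ by (2.1). Splitting as in the proof of (2.1), the second is at most a constant times
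$$\delta^2\Lambda_t^{-7/2}\int_0^\infty\!\!\int\big(\langle\tilde y\rangle^{-7/2}+O(y-\tilde y)\big)\langle\tilde y-2\sigma e_1\rangle^{-7/2}d\tilde y\,d\sigma\lesssim\delta^2\Lambda_t^{-7/2}.$$
Thus $|w^+|_0\lesssim\epsilon\Lambda_t^{-7/2}$.

We now gain derivatives one at a time. Apply Lemma 3 to $w^+$ when $t_0=0$. On later intervals of length $1/a$, apply it to $a(t-t_0)w^+$ with $g_2=aw^+$, which controls $w^+$ on the second half of the interval. By (2.1), the term $\delta\,O*F$ is absorbed in the norm $\sup_y\Lambda_{t_0}^{7/2}F$. Induction on $k$ gives (3.2), together with
$$\int_{I_j}|w^+|_{s+2}^2dt\lesssim\epsilon^2T_j(\ell_j+|y|)^{-7}.$$
Cauchy–Schwarz on strips then gives (3.3), because $T_j^{1/2}\ell_j^{-3/2}=(a\ell_j)^{-1/2}$.

For (3.4), run the same induction for $r^+$ in $L^\infty L^2$, starting from (H3). The additional sources are $g_1=c\Delta w^-$ and $g_2=c\Delta r^-$. For $k\le s-1$, (3.1) bounds their contributions by $C\delta a$. ∎

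This improves (H1).

## 4. Energy and flux estimates

Let $\mathcal D=\partial_t+u\cdot\nabla-\eta\Delta$.

**Lemma 5.** On $I=[t_0,t_1]\subset I_j$, let $\partial_tf=\mathcal Lf+g$ for a pair, or $\mathcal Df=g$ for a single field. Suppose that
$$\int_I\Big|\sum_{|\alpha|\le s}\int\phi\,\partial^\alpha g\cdot\partial^\alpha f\,dx\Big|dt\le G[f]_I+\theta[f]_I^2$$
for all weights with $1\le\phi\le5$ and $|\nabla\phi|\le\ell_j^{-1}$. If $\theta$ is small, then
$$[f]_I\lesssim\|f(t_0)\|_{H^s}+G,\qquad\|f(t_1)\|_{H^s}\le(1+C\theta)\|f(t_0)\|_{H^s}+CG.$$

*Proof.* For a pair and $\phi=\phi(t,x_1)$,
$$
\begin{aligned}
&\frac d{dt}\int\phi|f|^2+4\int\phi(\nu|\nabla f_u|^2+\eta|\nabla f_b|^2)\\
&\qquad=\sum_\pm\int(\partial_t\phi\mp\partial_1\phi)|f^\pm|^2+2\int\partial_1^2\phi\,(\nu|f_u|^2+\eta|f_b|^2)+2\int\phi\,g\cdot f.
\end{aligned}
$$
Apply this to $\partial^\alpha f$. The choice $\phi=1$ controls energy and dissipation. The choices $\phi=3-\arctan((t\pm x_1-y)/\ell_j)$ then control the fluxes. The term with $\partial_1^2\phi$ is bounded by the energy, since $aT_j\ell_j^{-2}=1$. This proves the first estimate. Inserting it in the identity for $\phi=1$ proves the second.

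The proof for $\mathcal D$ is the same, because $|u|\le1/2$. ∎

We will often iterate the lemma. Suppose $f(0)=0$, $\theta\lesssim\delta$, and $G=G_j$ is a geometric sequence with ratio at least $2^{1/8}$. Then $[f]_j\lesssim G_j$.

### The wake

We claim that for $I=[t_0,t_1]\subset I_j$,
$$[r]_I\lesssim\|r(t_0)\|_{H^s}+\epsilon L_j^{-1/2}.\tag{4.1}$$
We check the hypothesis of Lemma 5 term by term.

* By (3.3), $\mathcal Cw$ gives $G\lesssim\epsilon L_j^{-1/2}$.
* By (2.3), the transport cancellation and (2.6), $Q(w,r)$ gives $\theta\lesssim\epsilon$.
* The term $Q(r,r)_u$ has the form $P\operatorname{div}(r\otimes r)$. After integration by parts, its contribution is at most a constant times
$$\|r\|_{L^2_tL^\infty}[r]_I\big(\|\nabla v\|_{L^2_tH^s}+\ell_j^{-1}\|v\|_{L^2_tH^s}\big)\lesssim M\delta[r]_I^2 .$$
* If $\nu<\eta$, the same argument treats $Q(r,r)_b=h\cdot\nabla v-v\cdot\nabla h$. If $\nu\ge\eta$, use the transport cancellation, (2.5) and (H4) instead. They give the bound
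$$\|v\|_{L^1_tW^{1,\infty}}[r]_I^2+\|h\|_{L^2_tL^\infty}\|\nabla v\|_{L^2_tH^s}[r]_I\lesssim\delta[r]_I^2 .$$

This proves (4.1).

### A tensor potential

Let $\iota=1$ if $\nu\ge\eta$, and $\iota=0$ otherwise. Solve
$$\partial_t\Phi^\pm=(\mathcal L\Phi)^\pm-z^\mp\otimes r^\pm+\iota c\nabla w^\mp,\qquad\Phi(0)=0 .$$
By (2.6), (2.7), (3.3) and iteration of Lemma 5,
$$[\Phi]_j\lesssim(\delta^2+\iota\epsilon)\,aL_j^{1/2}.\tag{4.2}$$
Let $S(t)=e^{t\mathcal L}$, $S_0(t)=e^{t\mathcal L_0}$ and $K=S-S_0$. Subtracting the Duhamel formulas for $z$ and $w$ gives
$$r(t)=K(t)z_0+\int_0^tK(t-\sigma)Q(z,w)\,d\sigma+\int_0^tS(t-\sigma)Q(z,r)\,d\sigma.\tag{4.3}$$
If $\iota=1$, then $P\operatorname{div}\Phi=r$. If $\iota=0$, then $P\operatorname{div}\Phi$ is the last term of (4.3).

## 5. The linear propagator

Let $\star$ denote convolution in time. Iterating Duhamel's formula gives $K=K^\flat+K^\sharp$, where
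$$K_1=S_0\star\mathcal CS_0,\qquad K^\flat=K_1+S_0\star\mathcal CK_1,\qquad K^\sharp=K\star\mathcal CK_1 .$$
The nonzero entries of $K_1(\tau)$ equal $c\Delta e^{a\tau\Delta}$ composed with convolution in $x_1$ by $\frac12\mathbf 1_{[-\tau,\tau]}$. Those of $S_0\star\mathcal CK_1$ equal $c^2\Delta^2e^{a\tau\Delta}$ composed with convolution in $x_1$ by a function bounded by $\tau$. Since $\Delta P$ is a differential operator,
$$\|K^\flat(\tau)Pf\|_{\infty,6}\lesssim a\rho(\tau)^{-1}\|f\|_{1,10}.\tag{5.1}$$

To estimate symbols, put
$$A=a|\xi|^2,\qquad\omega=\min\Big(1,\frac A{|\xi_1|}\Big),\qquad\gamma=\min\Big(|\xi|,\frac{|\xi_1|}{a|\xi|}\Big),\qquad D_\tau=\frac{|\xi|}{|\xi'|+L(\tau)|\xi_1|},$$
and $E(\tau)=\exp\big(-c_0\tau(a\gamma^2+\min(\nu,\eta)|\xi|^2)\big)$, with $c_0\le1/8$ a small absolute constant.

**Lemma 6.** We have $|S|\lesssim E$ and $|K|\lesssim\omega E$. Moreover, let $m$ be an entry, in the $(u,b)$ basis, of $K(\tau)$ (with $n=1$) or of $K^\sharp(\tau)$ (with $n=2$). Then
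$$|\xi|^i|m|\lesssim\langle\xi\rangle^{n+i}\rho(\tau)^{-i/2}D_\tau^n\tag{5.2}$$
holds for $i=0$. If $\nu\ge\eta$, it holds for every $i$ up to the number of indices of $m$ equal to $u$. If $\nu<\eta$, then $|\xi||K|\lesssim(\nu\tau)^{-1/2}\langle\xi\rangle D_\tau$.

*Proof.* To bound $S$ we may assume $\nu\ge\eta$, by symmetry. For a solution of the linear system, the quantity
$$\mathcal E=|\hat u|^2+|\hat b|^2-\frac A{2(A^2+\xi_1^2)}\operatorname{Re}\big(\mathrm i\xi_1\hat b\,\overline{\hat u}\big)$$
is comparable to $|\hat u|^2+|\hat b|^2$. Direct differentiation gives
$$\mathcal E'\le-A|\hat u|^2-\frac{A\xi_1^2}{4(A^2+\xi_1^2)}|\hat b|^2\le-\frac{a\gamma^2}8(|\hat u|^2+|\hat b|^2).$$
Combined with the ordinary energy inequality, this yields $|S|\lesssim E$.

The explicit formula gives $|K_1|\lesssim\omega e^{-A\tau/2}$. Since $K=K_1+S\star\mathcal CK_1$, $|\mathcal C|\le A$ and $E\ge e^{-A\tau/4}$, we obtain $|K|\lesssim\omega E$ and $|K^\sharp|\lesssim\omega^2E$.

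Now let $\nu\ge\eta$ and $|\xi_1|\le A$, so that $\gamma/|\xi|=|\xi_1|/A$. Duhamel's formula in the equation for $\hat u$ gives
$$|S_{ub}|=|S_{bu}|\lesssim(\gamma/|\xi|)E,\qquad|S_{uu}|\lesssim e^{-A\tau}+(\gamma/|\xi|)^2E .$$
Also $|S_0|+|K^\flat|\lesssim e^{-A\tau/2}$, and $\gamma=|\xi|$ when $|\xi_1|\ge A$. In all the stated cases we therefore have
$$|\xi|^i|m|\lesssim\omega^n\big(|\xi|^ie^{-A\tau/2}+\gamma^iE\big).\tag{5.3}$$
Finally, $\omega|\xi_1|=a|\xi|\gamma$, so
$$\omega/D_\tau\le1+\rho(\tau)^{1/2}\gamma\le1+|\xi|+\sqrt{a\tau}\,\gamma.$$
The exponentials absorb powers of $\sqrt{a\tau}\,\gamma$, which proves (5.2). The last assertion follows from the factor $e^{-c_0\nu\tau|\xi|^2}$ in $E$. ∎

We will combine the lemma with the elementary bounds
$$D_\tau\lesssim\frac{\langle\xi\rangle}{\langle L(\tau)\xi_1\rangle},\qquad\int\frac{\omega^2}{|\xi|^2}d\xi_1\lesssim a,\qquad\|\langle\xi\rangle^k\hat f\|_{L^2_{\xi'}L^\infty_{\xi_1}}\lesssim\|f\|_{1,k},\tag{5.4}$$
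$$\int\Big(\frac{|\xi'|}{|\xi|^2}+\frac{|\xi'|^{1/2}}{|\xi|\langle\xi\rangle}\Big)D_\tau^2\,d\xi_1\lesssim L(\tau)^{-1}.\tag{5.5}$$
In (5.5), the two integrands are at most $|\xi'|^{\kappa}(|\xi'|+L(\tau)|\xi_1|)^{-1-\kappa}$ with $\kappa=1$ and $\kappa=\frac12$ respectively.

## 6. Decay of the energy

**Proposition 7.** With $L=L(T)$,
$$\int_0^T\|r\|_{H^s}^2dt\lesssim\epsilon\delta\,aL.$$

The proposition applies equally to every earlier final time. So for $j\ge1$ there is $t_0\in I_{j-1}$ with $\|r(t_0)\|_{H^s}\lesssim\vartheta L_j^{-1/2}$. Apply (4.1) on the rest of $I_{j-1}$ and then on $I_j$. For $j=0$, use $r(0)=0$. This gives
$$[r]_j\lesssim\vartheta L_j^{-1/2},\tag{6.1}$$
which improves (H2).

### Proof when $\nu<\eta$

We estimate the three terms of (4.3). By (5.2) and (5.4), $\|K(t)z_0\|_{H^s}\lesssim\epsilon L(t)^{-1/2}$. The square of this bound has integral $\lesssim\epsilon^2aL$.

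From $|K|\lesssim\omega E$ and (5.4),
$$\|K(\cdot)Pf\|_{L^2(0,\infty;H^s)}\lesssim\sqrt{a/\nu}\,\|f\|_{1,s}\le M\|f\|_{1,s}.$$
We have $\|W_+W_-\|_{L^1L^2}\lesssim\langle t\rangle^{-7/2}$. Cauchy–Schwarz on strips gives
$$\int_{I_j}\big\|W_\pm|r^\mp|_s\big\|_{L^1L^2}dt\lesssim\ell_j^{-5/2}T_j^{1/2}\|r^\mp\|_{\mathcal F_\pm}\le\delta\ell_j^{-2}.$$
Thus $\int_0^T\|z^\mp\cdot\nabla w^\pm\|_{1,s}dt\lesssim\delta^2$, and the second term of (4.3) has $L^2_tH^s$ norm $\lesssim M\delta^2$.

By (4.2), the squared $L^2_tH^s$ norm of the third term is $\lesssim\nu^{-1}\delta^4a^2L\le M^2\delta^4aL$. Since $M\delta^2\le\epsilon$, the proposition follows. ∎

### Proof when $\nu\ge\eta$

Here $\eta\le a\le\nu$. Put $R_j=(L_jL)^{1/4}$. This is a geometric sequence with ratio $2^{1/8}$, and $L_j^{1/2}\le R_j\le L^{1/2}$. On $I_j$, (H2) and (H4) give
$$\|\nabla v\|_{L^2_tH^s}\le\delta\ell_j^{-1/2},\qquad\|\nabla v\|_{L^1_tH^s}\le\delta L_j^{1/2},\qquad\int_{I_j}\|v\|_*dt\le\delta.\tag{6.2}$$

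**Step 1: labels.** Solve $B_0\cdot\nabla\bar Y=b_0$ with $\bar Y=0$ on $\{x_1=0\}$. The field lines are graphs over $x_1$, along which $x'$ changes by at most $C\epsilon$. Differentiating the equation and integrating along them gives $|\partial^\alpha\bar Y|\lesssim\epsilon\langle x'\rangle^{-3}$ for $|\alpha|\le s+2$.

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to 1 on $[-1,1]$. Define $Y$ and $\beta$ by
$$\mathcal DY=u,\qquad Y(0)=Y_0=\chi(x_1/L)\bar Y,\qquad\beta=b-B\cdot\nabla Y.$$
Then $\beta_0=(1-\chi)b_0-L^{-1}\chi'B_{0,1}\bar Y$. So $Y_0$ and $L\beta_0$, with $s+2$ derivatives, are bounded by $C\epsilon\langle x_1/L\rangle^{-1}\langle x'\rangle^{-3}$.

Since $\mathcal DB=B\cdot\nabla u$, a computation gives
$$\mathcal D\beta^i=2\eta\operatorname{div}(\partial_kb\,\partial_kY^i).$$
Hence $\beta^i=\tilde\beta^i+\sqrt\eta\operatorname{div}\Psi^i$, where
$$\mathcal D\tilde\beta=0,\quad\tilde\beta(0)=\beta_0;\qquad\mathcal D\Psi^i=\Psi^i\cdot\nabla u+2\sqrt\eta\,\partial_kb\,\partial_kY^i,\quad\Psi^i(0)=0.$$
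If $\eta=0$, then $\Psi=0$.

Let $\mu\ge\delta$ be the least number such that
$$\|\nabla Y\|_{L^2(I_j;L^\infty)}\le\mu\,\ell_j^{1/2}R_j\quad\text{for all }j.$$
Steps 2–4 show that $\mu\lesssim\delta$.

**Step 2: estimates for $Y$ and $\tilde\beta$.** Let $Z=e^{\eta t\Delta}Y_0$ and $Z_1=Le^{\eta t\Delta}\beta_0$. Both satisfy $\|\cdot\|_{p,s+2}\lesssim\epsilon L^{1/p}$ for $2\le p\le\infty$.

The planar inequality $\|v\|_{L^8}^2\lesssim\|v\|_{L^4}\|\nabla v\|_{L^2}$ and (6.2) give $\int_{I_j}\|v\|_{L^4L^8}dt\lesssim\delta L_j^{1/4}$. Therefore
$$\|v\cdot\nabla Z\|_{L^1(I_j;H^{s+1})}\lesssim\int_{I_j}\Big(\|v\|_{L^4L^8}\|Z\|_{4,s+2}+\|\nabla v\|_{H^s}\|Z\|_{\infty,s+2}\Big)dt\lesssim\epsilon\delta R_j,\tag{6.3}$$
and likewise for $Z_1$.

Set $V=Y-Z$. Then $V(0)=0$ and
$$\mathcal D\partial_iV=-\partial_iu\cdot\nabla V+\partial_i(u-u\cdot\nabla Z).$$
Apply Lemma 5 with $u=w_u+v$. By (2.6) and (3.3), the terms containing $w$ give $\theta\lesssim\epsilon$ and $G_j\lesssim\epsilon a^{-1/2}\le\epsilon R_j$. By (2.5), (6.2) and (6.3), the terms containing $v$ give $\theta\lesssim\delta$ and
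$$G_j\lesssim\delta R_j+\|\nabla v\|_{L^2_tH^s}\|\nabla V\|_{L^2_tL^\infty}\lesssim\delta(1+\mu)R_j.$$
Iteration yields
$$[\nabla V]_j\lesssim\delta(1+\mu)R_j.\tag{6.4}$$

The function $f=L\tilde\beta-Z_1$ solves $\mathcal Df=-u\cdot\nabla Z_1$ with $f(0)=0$. The maximum principle for $\tilde\beta$ and $Z_1$ gives $\|f\|_{L^\infty}\lesssim\epsilon$. The same argument then gives $[f]_j\lesssim\epsilon\delta R_j$. Hence
$$\|\tilde\beta\|_{H^s}\lesssim\epsilon L^{-1/2}.\tag{6.5}$$

Splitting $Y=Z+V$ and using Moser's inequality, we also record
$$\|r\,\nabla Y\|_{L^2(I_j;H^s)}+\|\nabla r\,\nabla Y\|_{L^2(I_j;H^{s-1})}\lesssim\delta\mu\sqrt a\,R_j.\tag{6.6}$$

**Step 3: estimate for $\Psi$.** We first need a maximum principle. Suppose that on $I_j=[t_0,t_1]$,
$$|\mathcal Df|\lesssim|\nabla u||f|+g_1(t)+g_2(W_++W_-),$$
with $g_2$ constant. Then
$$\sup_{I_j}\|f\|_{L^\infty}\le(1+C\delta)\|f(t_0)\|_{L^\infty}+C\int_{I_j}g_1\,dt+Cg_2.$$
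Indeed, the bounded nonnegative function
$$\Theta=\pi+\sum_\pm\arctan\frac{t\pm x_1}{\ell_j}+\frac{2\eta(t-t_0)}{\ell_j^2}$$
satisfies $\mathcal D\Theta\gtrsim W_++W_-$. Use it as a barrier for $|f|$, and absorb the term $|\nabla u||f|$ by (3.2) and (6.2).

Applied to $\nabla Y$, this gives $\|\nabla Y\|_{L^\infty}\lesssim\delta2^{j/8}$ on $I_j$. Apply it next to $\Psi$, with $g_1=\sqrt\eta\|\nabla h\|_{L^\infty}\|\nabla Y\|_{L^\infty}$ and $g_2=\sqrt\eta\,\delta^22^{j/8}$. By (2.7),
$$\sup_{I_j}\|\Psi\|_{L^\infty}\lesssim\delta\mu\sqrt{\eta a\ell_j}\,R_j .$$

Now apply Lemma 5 to $\Psi$. As before $\theta\lesssim\delta$. There are four contributions to $G_j$.

* By (2.6) and (3.3), the source containing $w_b$ gives $\sqrt\eta\,\epsilon(\epsilon a^{-1/2}+[\nabla V]_j)$.
* For $\alpha=0$, the source containing $h$ gives $\sqrt\eta\|\nabla h\|_{L^2_tL^2}\|\nabla Y\|_{L^2_tL^\infty}$.
* For $\alpha\ne0$, integrate that source by parts once and use the dissipation of $\Psi$. It gives $\|\nabla h\,\nabla Y\|_{L^2_tH^{s-1}}$.
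* The last term of (2.5) is needed only for $\alpha\ne0$. Then $\|\partial^\alpha\Psi\|_{L^2_tL^2}\le\eta^{-1/2}[\Psi]_j$, so it gives $\eta^{-1/2}\|\nabla v\|_{L^2_tH^s}\sup_{I_j}\|\Psi\|_{L^\infty}$.

Each contribution is $\lesssim\delta\mu\sqrt a\,R_j$, so the same bound holds for $[\Psi]_j$. Together with (6.5),
$$\|\beta\|_{L^2(I_j;H^s)}\lesssim(\epsilon+\delta\mu)\sqrt a\,R_j.\tag{6.7}$$

**Step 4: the Lipschitz bound.** Fix $t\in I_j$ and an $x_1$-interval $J$ of length $L_j$. For some $x_1^*\in J$,
$$\|\nabla Y(x_1^*,\cdot)\|_{L^\infty}\lesssim\epsilon+L_j^{-1/2}\|\nabla V\|_{H^2}.$$
Every field line crosses the plane $x_1=x_1^*$, since $B_1\ge1/2$. Along field lines,
$$B\cdot\nabla\partial_iY=\partial_ib-\partial_i\beta-\partial_ib\cdot\nabla Y.$$
By (H1) and (H3), $\int_J\|\nabla b\|_{L^\infty_{x'}}dx_1\lesssim\delta$. Gronwall's lemma, for arbitrary $J$, gives
$$\|\nabla Y\|_{L^\infty}\lesssim\delta+L_j^{-1/2}\|\nabla V\|_{H^2}+L_j^{1/2}\|\beta\|_{H^3}.$$
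Take the $L^2(I_j)$ norm and use (6.4) and (6.7). We obtain $\mu\lesssim\delta+\delta\mu$, so $\mu\lesssim\delta$.

Lemma 5 also applies to the heat equation, and gives $[\nabla Z]_j\lesssim\epsilon L^{1/2}$. Thus
$$[\nabla Y]_j\lesssim\delta L^{1/2},\qquad\|\beta\|_{L^2(I_j;H^s)}\lesssim\epsilon\sqrt a\,R_j.\tag{6.8}$$

**Step 5: testing the momentum equation with $Y$.** Let $(\cdot,\cdot)$ be the $H^s$ inner product, and let $\Sigma=\frac12\sum_\pm z^\mp\otimes r^\pm$. We have
$$\partial_tv=\partial_1h+\nu\Delta v+c\Delta w_u-P\operatorname{div}\Sigma,\qquad\partial_1Y=b-b\cdot\nabla Y-\beta,\qquad\mathcal DY=u.$$
These equations give
$$
\begin{aligned}
&\frac d{dt}\Big[(v,Y)+a\|\nabla Y\|_{H^s}^2\Big]+2a\eta\|\nabla^2Y\|_{H^s}^2+\|h\|_{H^s}^2\\
&\quad=\|v\|_{H^s}^2+(h,\beta)+\frac12\sum_\pm(r^\pm,w^\mp-z^\mp\cdot\nabla Y)+(2a-c)(\nabla w_u,\nabla Y)\\
&\qquad-(P\operatorname{div}\Sigma,Y)-2a(\nabla(u\cdot\nabla Y),\nabla Y).
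\end{aligned}\tag{6.9}
$$
In the last term, the part with undifferentiated $u$ integrates to zero. The preceding term is a sum of terms $(\mathcal R\Sigma,\nabla Y)$, with $\mathcal R$ as in (2.2).

Integrate over $I_j$. Whenever $w$ and $r$ occur in the same term, they have opposite signs. So by (2.2), (2.6) and (3.3), the terms containing $w$ total at most a constant times
$$\epsilon\big([r]_j+a[\nabla Y]_j\big)\big((a\ell_j)^{-1/2}+\ell_j^{-3/2}[\nabla Y]_j\big)\lesssim\epsilon\delta\,aL\,\ell_j^{-1/2}.$$
Here we used $aL\ge1$.

For the other terms, note that $\|r\|_{L^2(I_j;H^s)}\le\delta\ell_j^{1/2}$. By (6.6) and (6.8),
$$\int_{I_j}|(h,\beta)|+\sum_\pm|(r^\pm,r^\mp\cdot\nabla Y)|\lesssim\epsilon\delta\,aL_j^{1/2}R_j .$$
By (2.7),
$$\int_{I_j}|(P\operatorname{div}(r\otimes r),Y)|\lesssim\delta^3aL_j^{1/2}L^{1/2}.$$
Splitting $Y=Z+V$ in the commutator and using (2.5), (6.2) and (6.4),
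$$a\int_{I_j}|(\nabla(v\cdot\nabla Y),\nabla Y)|\lesssim\delta^3aR_jL^{1/2}.$$
All these bounds sum geometrically over $j$ to $C\epsilon\delta\,aL$.

Finally, $v=P\operatorname{div}\Phi_u$. So (4.2) gives
$$\int_0^T\|v\|_{H^s}^2dt\lesssim\epsilon^2aL,\qquad|(v,Y)(T)|\lesssim\|\Phi(T)\|_{H^s}\|\nabla Y(T)\|_{H^s}\lesssim\epsilon\delta\,aL.$$
Also $v(0)=0$ and $a\|\nabla Y_0\|_{H^s}^2\lesssim\epsilon^2aL$. Integrating (6.9) over $[0,T]$ proves the proposition. ∎

## 7. Pointwise decay

It remains to improve (H3) and (H4). In this section $\rho=\rho(t)$ and $L=L(t)$. Define
$$\|f\|_{\mathcal A}=L^{-1/2}\big\|\langle\xi\rangle^6\langle L\xi_1\rangle^{3/4}\hat f\big\|_{L^2},\qquad\|f\|_{\mathcal B}=\big\||\xi'|^{1/2}\langle\xi\rangle^2\hat f\big\|_{L^2_{\xi'}L^1_{\xi_1}}.$$
By Cauchy–Schwarz and the embedding $\dot H^{1/2}(\mathbb R^2)\subset L^4$,
$$\|f\|_{\infty,6}+L^{-1/2}\|f\|_{H^6}\lesssim\|f\|_{\mathcal A},\qquad\|f\|_*\lesssim\|f\|_{\mathcal B}.$$
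Statements involving $\mathcal B$ concern only the case $\nu\ge\eta$.

Let $0<\tau\le t$ and $\Gamma=\rho(t)/\rho(\tau)\le t/\tau$. Lemma 6, (5.4) and (5.5) give the following bounds for $K=K(\tau)$:
$$\|Kf\|_{\mathcal A}\lesssim L^{-1/2}\Gamma^{3/8}\|f\|_{H^8},\qquad\|(Kf)_u\|_{\mathcal B}\lesssim\sqrt a\,\rho(\tau)^{-3/4}\|f\|_{H^4},\tag{7.1}$$
$$\|K^\sharp Pf\|_{\mathcal A}+\rho^{1/2}\|(K^\sharp Pf)_u\|_{\mathcal B}\lesssim L^{-1}\Gamma\|f\|_{1,10},\tag{7.2}$$
$$\|KP\operatorname{div}F\|_{\mathcal A}\lesssim M(a\tau)^{-1/2}L^{-1/2}\Gamma^{3/8}\|F\|_{H^9}\quad\text{if }\nu<\eta\text{ or }F_b=0,\tag{7.3}$$
$$\|K_{uu}P\operatorname{div}F\|_{\mathcal B}\lesssim\sqrt a\,\rho(\tau)^{-5/4}\|F\|_{H^5}.\tag{7.4}$$

By (4.3), $r=p+q$ with
$$p=\int_0^tS_0(t-\sigma)Q(z,r)\,d\sigma,\qquad q=K(t)z_0+\int_0^tK(t-\sigma)Q(z,z)\,d\sigma.$$
Restart the equations for $z$ and $w+p$ at time $t/2$ and subtract. This gives
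$$q(t)=K(t/2)z(t/2)+\tilde K(0)z_0+\int_0^{t/2}\tilde K(\sigma)Q(z,z)\,d\sigma+\int_{t/2}^tK(t-\sigma)Q(z,z)\,d\sigma,\tag{7.5}$$
where $\tilde K(\sigma)=S_0(t/2)K(t/2-\sigma)$. We split $\tilde K=\tilde K^\flat+\tilde K^\sharp$ accordingly. Because of the factor $e^{at\Delta/2}$, these operators satisfy (5.1) and (5.2) with $\tau=t$, for all entries and all $i\le2$.

**(a) The term $p$.** By (H3), $\big\||r\otimes r|_6\big\|_{L^\infty L^1}\lesssim\delta^2a^2/\rho(\sigma)$ at time $\sigma$. Also
$$\|\Lambda_\tau^{-4}\|_{L^1L^2}\lesssim\rho(\tau)^{-1},\qquad\|\Lambda_\tau^{-4}\|_{L^1L^4}\lesssim\rho(\tau)^{-5/4}.$$
By the second bound in (2.4), $Q(r,r)$ contributes to $|p|_6$ at most $C\delta^2a\rho^{-1}\log(1+\rho)$ in $L^\infty L^2$, and at most $C\delta^2a/\rho$ in $L^\infty L^4$.

In the moving frame, $Q(w,r)$ contributes to $|p^+|_6$ at most
$$C\delta\int_0^t\Lambda_{t-\sigma}^{-4}*\Big[\Lambda_\sigma(\cdot-2\sigma e_1)^{-7/2}|r^+|_7\Big]d\sigma.$$
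We estimate this in $L^\infty L^2$ using (3.4).

* For $\sigma\ge t/2$, bound the kernel by $O$. The $L^2_{y'}$ norm of the bracket has time integral $\lesssim\delta a\rho^{-5/4}$.
* For $\sigma\le t/2$, bound the kernel by $C\Lambda_t^{-4}$. The $L^1_{y'}$ norm of the bracket is $\lesssim\delta a\langle y_1-2\sigma\rangle^{-5/2}$.

Both parts are $\lesssim\delta^2a/\rho$. The same holds for $p^-$.

**(b) The localized sources.** These are $z_0$, $w(t/2)$ and $Q(z,z)-Q(r,r)$. The first two have $\|\cdot\|_{1,10}\lesssim\epsilon$. By (3.2) and (3.4), the third equals $Pn$ with
$$\|n(\sigma)\|_{1,10}\lesssim\delta^2\big(\langle\sigma\rangle^{-7/2}+a\rho(\sigma)^{-5/4}\big).$$
Consequently
$$\int_0^t\frac{\rho(t)}{\rho(t-\sigma)}\|n(\sigma)\|_{1,10}\,d\sigma\lesssim\delta^2.$$

Let $r_\flat$ be the sum of $p$ and of the $\flat$ parts of these contributions to (7.5). Let $r_\sharp=r-r_\flat$. By (a) and (5.1),
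$$\|r_\flat\|_{\infty,6}\lesssim\epsilon/L,\qquad\big\||r_\flat|_6\big\|_{L^\infty L^4}\lesssim\epsilon a/\rho.\tag{7.6}$$
In particular $\|r_\flat\|_*\lesssim\epsilon a/\rho$. It therefore suffices to prove
$$\|r_\sharp\|_{\mathcal A}\lesssim\vartheta/L,\qquad\|(r_\sharp)_u\|_{L^2(I_j;\mathcal B)}\lesssim\vartheta T_j^{-1/2}.\tag{7.7}$$
For the second estimate, a bound $C\vartheta a/\rho$ at each time is enough. By (7.2), the $\sharp$ parts of the localized sources satisfy (7.7).

**(c) Early times.** The term $K(t/2)r(t/2)$ satisfies (7.7) by (7.1) and (6.1). For $f=\int_0^{t/2}\tilde K(\sigma)Q(r,r)\,d\sigma$, the bounds on $\tilde K$ and (2.7) give
$$\|f\|_{\mathcal A}+\rho^{1/2}\|f\|_{\mathcal B}\lesssim(L\rho)^{-1/2}\int_0^t\|r\otimes r\|_{H^9}d\sigma\lesssim\delta^2/L .$$

**(d) The remaining term $\int_{t/2}^tK(t-\sigma)Q(r,r)\,d\sigma$.** If $\nu<\eta$, then (7.3) and (2.7) bound its $\mathcal A$ norm by
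$$CM\sqrt{t/a}\;L^{-1/2}\,\delta^2L^{-3/2}\lesssim M\delta^2/L.$$
This finishes that case.

Let $\nu\ge\eta$. The same $\mathcal A$ bound holds for the source $Q(r,r)_u$. For the other source, (2.5), (H2), (H3) and (H4) give
$$\|h\cdot\nabla v-v\cdot\nabla h\|_{L^2(I_j;H^8)}\lesssim\delta^2(T_jL_j)^{-1/2}.$$
Use (7.1), with Cauchy–Schwarz in time for $\mathcal A$ and Young's inequality for $\mathcal B$. This source contributes $C\delta^2/L$ and $C\delta^2T_j^{-1/2}$ to the two norms in (7.7). The first estimate in (7.7) is now proved.

It remains to estimate $\int_{t/2}^tK_{uu}(t-\sigma)P\operatorname{div}(r\otimes r)\,d\sigma$ in $\mathcal B$. Write $r\otimes r=F_1+F_2$, where
$$F_1=r_\sharp\otimes r_\sharp,\qquad F_2=r_\flat\otimes r+r_\sharp\otimes r_\flat.$$
By (7.6), $\|F_2\|_{H^5}\lesssim\delta^2(a/\rho)L^{-1/2}$. By (7.4), $F_2$ contributes at most $C\delta^2a/\rho$.

For $F_1$, Young's inequality in frequency gives
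$$\sup_{\xi'}\big\|\langle\xi\rangle^6\langle L\xi_1\rangle^{3/4}\hat F_1\big\|_{L^2_{\xi_1}}\lesssim L^{1/2}\|r_\sharp\|_{\mathcal A}^2\lesssim\delta^2L^{-3/2}.$$
Since $\gamma\le L|\xi_1|/(\rho^{1/2}|\xi|)$, (5.3) gives
$$|\xi|^2|K_{uu}(\tau)|\lesssim\langle\xi\rangle^3|\xi|^{-1/8}\langle L\xi_1\rangle^{1/8}\Big(\rho(\tau)^{-17/16}+\rho(\tau)^{-15/16}\rho^{-1/16}\Big).$$
The last factor has integral $\lesssim1/a$ over $0\le\tau\le t$. Moreover $\|\langle L\xi_1\rangle^{-5/8}\|_{L^2}\lesssim L^{-1/2}$, and $|\xi'|^{-5/8}\langle\xi'\rangle^{-1}\in L^2(\mathbb R^2)$. So $F_1$ contributes at most $C\delta^2a^{-1}L^{-2}=C\delta^2a/\rho$.

This proves (7.7), closes the bootstrap, and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Notation in this section is independent of the bootstrap. We use the slow variables $\tau=\epsilon^2t$ and $X=\epsilon x_1$. In these variables the flow approaches a two-dimensional Euler flow damped by
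$$\mathcal H=-\partial_X^2(-\Delta')^{-1}\ge0,$$
a mechanism familiar from the physics of liquid metals [9, 10]. The first velocity component becomes a passive scalar. We make a vortex wind it up, which raises $|\xi'|$ and almost switches off the damping.

Let $\mathcal G_\tau m$ have Fourier transform $e^{-\tau\Xi^2/|\xi'|^2}\hat m(\xi')$, where $\Xi$ is dual to $X$. Let $G_d(X)=(4\pi d)^{-1/2}e^{-X^2/4d}$. Let $(R,\varphi)$ be polar coordinates in $x'$. Unlabelled norms are $L^2$ norms.

**Step 1: the vortex.** Choose a radial $\psi\in C_c^\infty(\mathbb R^2)$ equal to $\sqrt\pi R^5/75$ for $1\le R\le2$. Put $\mathbf m=\nabla'^\perp|\nabla'|\psi$. This field and its derivatives decay at least like $\langle x'\rangle^{-4}$.

The field $V=\mathcal G_\tau\mathbf m$ is circular, $V=\Omega(\tau,X,R)\,x'^\perp$, so $V\cdot\nabla'V$ is a planar gradient. It is even in $X$, and
$$\|\partial_X^i\nabla'^kV\|_{L^\infty}\lesssim_{i,k}\tau^{-(i+1)/2},\qquad V|_{X=0}=(4\pi\tau)^{-1/2}|\nabla'|\mathbf m.$$
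Hence $|\Omega|\lesssim\tau^{-1/2}$ everywhere, and
$$\Big|\Omega+\frac R{2\sqrt\tau}\Big|\lesssim\tau^{-3/2}X^2\qquad(1\le R\le2).\tag{8.1}$$

**Step 2: a slowly decaying scalar.** Let $\mathcal M=\partial_\tau+V\cdot\nabla'+\mathcal H$. Fix a real $0\ne\zeta\in C_c^\infty(1,2)$ and a large parameter $\lambda$. Put
$$k(\tau)=\lambda+\sqrt\tau,\qquad m_\tau=\zeta(R)e^{i(\varphi+kR)},\qquad d(\tau)=\lambda^{-2}+\int_1^\tau k^{-2}.$$
Define
$$\theta_a=\mathcal G_\tau m_\tau\quad(0<\tau\le1),\qquad\theta_a=-k^{-2}(\Delta'm_\tau)\,G_d(X)\quad(\tau>1).$$
On these functions $V\cdot\nabla'$ acts as multiplication by $i\Omega$. We claim that
$$\|\theta_a(1+)-\theta_a(1-)\|+\int_0^\infty\|\mathcal M\theta_a\|\,d\tau\lesssim\lambda^{-1/2},\tag{8.2}$$
where $\mathcal M\theta_a$ is computed away from $\tau=1$.

Since $\|\partial_\varrho G_{\tau/\varrho^2}\|\lesssim\tau^{-1/4}\varrho^{-1/2}$, Plancherel's theorem gives
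$$\|\mathcal G_\tau m-G_{\tau/\lambda^2}\,m\|\lesssim\tau^{-1/4}\lambda^{-3/2}\|(\Delta'+\lambda^2)m\|.$$
For $\tau\le1$ and $m=m_\tau$ or $m=Rm_\tau$, the right side is $\lesssim\tau^{-1/4}\lambda^{-1/2}$. On this interval
$$\mathcal M\theta_a=\frac i{2\sqrt\tau}\mathcal G_\tau(Rm_\tau)+i\Omega\,\mathcal G_\tau m_\tau.$$
So (8.1) gives $\|\mathcal M\theta_a\|\lesssim\tau^{-3/4}\lambda^{-1/2}$ for $\tau\le1$.

For $\tau>1$ we have
$$\theta_a=(\zeta+k^{-1}\zeta_1+k^{-2}\zeta_2)e^{i(\varphi+kR)}G_d$$
with fixed $\zeta_1,\zeta_2\in C_c^\infty(1,2)$. Together with the preceding estimate, this bounds the jump at $\tau=1$. Moreover $\mathcal H\theta_a=-d'm_\tau\partial_X^2G_d$, so by (8.1),
$$\|\mathcal M\theta_a\|\lesssim k'k^{-2}d^{-1/4}+k^{-1}d'd^{-5/4}+\tau^{-3/2}d^{3/4}.$$
Since $\lambda^{-2}\le d\le\min(\tau\lambda^{-2},1+\log\tau)$, each term has integral $\lesssim\lambda^{-1/2}$. This proves (8.2).

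Take $\tau_1=\lambda^{4N+4}$. Then
$$\|\operatorname{Re}\theta_a(\tau_1)\|\gtrsim d(\tau_1)^{-1/4}\gtrsim(\log\lambda)^{-1/4}.$$

**Step 3: making the residual arbitrarily small.** Let $0<\tau_0<1$, and let $\Pi_n$ be the Fourier projection onto $\{|\xi'|\ge1/n\}$. Define $\theta=\mathcal G_\tau m_0+\tilde\theta$ by the linear problem
$$(\partial_\tau+\mathcal H)\tilde\theta+\Pi_n(V\cdot\nabla'\theta)=0,\qquad\tilde\theta(\tau_0)=0.$$
It has a solution in $C^1([\tau_0,\tau_1];H^\infty)$ with $\Pi_n\tilde\theta=\tilde\theta$. Below, $C_\lambda$ is independent of $\tau_0$ and $n$.

The $x'$-derivatives of $V$ are bounded by $C\tau^{-1/2}$ in $L^\infty$. Those of $V\cdot\nabla'\mathcal G_\tau m_0$ are bounded by $C_\lambda\tau^{-3/4}$ in $L^2$. Both bounds are integrable at $0$. Energy estimates therefore bound each $\nabla'^i\tilde\theta$ in $L^\infty_\tau L^2$, and each $\partial_X\nabla'^i\tilde\theta$ in $L^2_\tau L^2$, independently of $\tau_0$ and $n$. Since $\mathcal M\theta=(1-\Pi_n)\operatorname{div}'(V\theta)$, we obtain
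$$\int_{\tau_0}^{\tau_1}\|\nabla'\theta\|_{L^\infty}d\tau\le C_\lambda,\qquad\int_{\tau_0}^{\tau_1}\|\mathcal M\theta\|\,d\tau\le C_\lambda/n.\tag{8.3}$$

The energy inequality $\frac d{d\tau}\|f\|\le\|\mathcal Mf\|$ and (8.2) give
$$\|(\theta-\theta_a)(\tau_1)\|\le C\lambda^{-1/2}+C_\lambda(\tau_0^{1/4}+n^{-1}).$$
So for large $\lambda$, and then small $\tau_0$ and large $n$,
$$\|\operatorname{Re}\theta(\tau_1)\|\gtrsim(\log\lambda)^{-1/4}.\tag{8.4}$$

**Step 4: comparison with MHD.** Choose $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=1$. Set
$$U_0=\chi(x_1)\big(\lambda^{-N}\operatorname{Re}m_0,\ \mathbf m\big)-\lambda^{-N}\chi'(x_1)\big(0,\ \zeta(R)\sin(\varphi+\lambda R)\,x'^\perp\big).$$
This field is divergence free, and $\|U_0\|_{X^N}\le C_N$ independently of $\lambda$. The factor $C_N$ can be absorbed by renaming $\epsilon$.

Suppose the solution $z$ with data $(u_0,b_0)=(\epsilon U_0,0)$ is smooth up to $t_1$. For any divergence-free approximate solution $z_a$ with residual $\mathrm{res}$, the standard energy estimate for the difference gives
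$$\frac d{dt}\|z-z_a\|\le C\|\nabla z_a\|_{L^\infty}\|z-z_a\|+C\|\mathrm{res}\|.\tag{8.5}$$

Up to $t_0=\tau_0\epsilon^{-2}$ we use the linear solution $z_l$. Lemma 6 gives $|S(t)|\lesssim\exp(-c_1t\xi_1^2/\langle\xi\rangle^2)$ with an absolute $c_1>0$. Hence
$$\|z_l\|\le C_\lambda\epsilon\langle t\rangle^{-1/4},\qquad\|\nabla z_l\|_{L^\infty}\le C_\lambda\epsilon\langle t\rangle^{-1/2}.$$
By (8.5),
$$\|(z-z_l)(t_0)\|\le C_\lambda\epsilon^{3/2}\tau_0^{1/4}.$$

On $[t_0,t_1]$ put
$$U=(\lambda^{-N}\operatorname{Re}\theta,\ V),\qquad H=(-\Delta')^{-1}\partial_XU.$$
Both lie in $C^1([\tau_0,\tau_1];H^\infty)$. For the part $\tilde\theta$ of $H$ this follows from the cutoff $\Pi_n$. For the other parts it follows from
$$\big\|\Xi|\xi'|^{-2}e^{-\tau\Xi^2/|\xi'|^2}\big\|_{L^2_\Xi}=C\tau^{-3/4}|\xi'|^{-1/2}\in L^2_{\rm loc}(\mathbb R^2).$$
Take
$$u_a=\epsilon^2P\big[U(\epsilon^2t,\epsilon x_1,x')\big],\qquad b_a=\epsilon^3P\big[H(\epsilon^2t,\epsilon x_1,x')\big].$$

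Below, $o(1)$ refers to the limit $(\epsilon,\nu/\epsilon^2)\to0$, with $\lambda,\tau_0,n$ fixed. In the slow variables, $P$ converges strongly on every Sobolev space. The limit is the identity on the first component and the planar Leray projection on the other two. It fixes $U$ and annihilates $(0,V\cdot\nabla'V)$. We obtain three facts.

* The slow eigenvalue of the linear system at $\xi=(\epsilon\Xi,\xi')$ is $-\epsilon^2(\Xi^2/|\xi'|^2+o(1))$. So $S(t_0)\to\operatorname{diag}(e^{-\tau_0\Xi^2/|\xi'|^2},0)$ in the $(u,b)$ basis. Dominated convergence gives $\|(z_l-z_a)(t_0)\|=o(\epsilon^{3/2})$.
* The momentum residual is $\epsilon^4(\lambda^{-N}\operatorname{Re}\mathcal M\theta\,e_1+o(1))$ in $L^2(dX\,dx')$, uniformly in $\tau$. The induction residual is of order $\epsilon^5$, since $\Delta'H+\partial_XU=0$. By (8.3), $\|\mathrm{res}\|_{L^1_tL^2_x}\le\epsilon^{3/2}(C_\lambda/n+o(1))$.
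* By (8.3), $\int_{t_0}^{t_1}\|\nabla z_a\|_{L^\infty}dt\le C_\lambda+o(1)$.

Now (8.5) yields
$$\|(u-u_a)(t_1)\|\le\epsilon^{3/2}\big(C_\lambda(\tau_0^{1/4}+n^{-1})+o(1)\big).$$
Choose $\tau_0$ small and $n$ large, and then take $\epsilon$ and $\nu/\epsilon^2$ small. By (8.4),
$$\|u(t_1)\|\gtrsim\epsilon^{3/2}\lambda^{-N}(\log\lambda)^{-1/4}=\lambda(\log\lambda)^{-1/4}\,\epsilon\,t_1^{-1/4}.$$
The implicit constant does not depend on $\lambda$. Taking $\lambda$ large in terms of $A_0$ and $N$ proves Theorem 2. ∎
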